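\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\congest}{\textsc{Congest}}
\newcommand{\clique}{\textsc{Congested Clique}}
\newcommand{\qcongest}{\textsc{Quantum Congest}}
\newcommand{\qclique}{\textsc{Quantum Congested Clique}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\polylog}{polylog}

\title{Simple Proofs for Quantum Distributed Detection of Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Fischer, Le Gall, Leitersdorf and Oshman [ITCS 2022] proved that a quantum network can detect triangles in $\tO(n^{1/5})$ rounds and $p$-cliques in $\tO(n^{1-2/(p-1)})$ rounds. The second bound was shown for $p\ge4$ in the \clique{} model and for $p\ge7$ in the \congest{} model.

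We give shorter proofs in both models. In the \clique{}, a one-line rule for storing the adjacency matrix turns the network into a memory that every node can query in superposition, independently of the others. The theorem then follows from Grover's algorithm alone, with no routing scheme and no leader. In \congest{}, we let a single degree class of each cluster do all the work. This allows a direct argument from expander decomposition and routing that does not invoke any clique-listing theorem.

The new proofs also give more. The \congest{} bound extends to $p=5,6$, and the \clique{} bound improves to $\tO(n^{1-4/(p+2)})$.
\end{abstract}

\section{Introduction}

\paragraph{Quantum distributed models.}
In the \congest{} model, the $n$ nodes of a graph $G$ compute in synchronous rounds. Initially a node knows $n$, its own $O(\log n)$-bit identifier and its incident edges. In every round it may send $O(\log n)$ bits to each neighbor, and local computation is free. In the \clique{} model it may send such a message to every node. The \qcongest{} and \qclique{} models~\cite{LM18,IL19} replace bits by qubits, with no entanglement at the start.

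\paragraph{Distributed clique detection.}
An algorithm solves \emph{$K_p$-detection} if some node reports a clique exactly when $G$ contains $p$ pairwise adjacent nodes. Throughout, $p$ is a constant and $\tO$ hides factors polylogarithmic in $n$. All algorithms succeed \emph{with high probability} (w.h.p.), meaning with probability at least $1-n^{-c}$ for any desired constant $c$.

\paragraph{Our results.}
We give new proofs of the two main theorems of Censor-Hillel, Fischer, Le Gall, Leitersdorf and Oshman~\cite{CFLLO22}.

\begin{theorem}[{\cite[Theorem~1]{CFLLO22}}]\label{th:clique}
In the \qclique{} model, $K_p$-detection can be solved w.h.p.\ in $\tO(n^{1/5})$ rounds if $p=3$, and in $\tO(n^{1-2/(p-1)})$ rounds if $p\ge4$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{CFLLO22} for $p=3$ and $p\ge7$}]\label{th:congest}
In the \qcongest{} model, $K_p$-detection can be solved w.h.p.\ in $\tO(n^{1/5})$ rounds if $p=3$, and in $\tO(n^{1-2/(p-1)})$ rounds if $p\ge5$.
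\end{theorem}

Table~\ref{tab} compares the ingredients of the proofs. In \qcongest{}, the method of~\cite{CFLLO22} gave no speedup for $p=5,6$. Here these two cases cost one extra paragraph.

\begin{table}[t]
\centering\small
\caption{What the proofs use in addition to Grover's algorithm.}\label{tab}
\medskip
\begin{tabular}{|l|p{6.7cm}|p{4.9cm}|}\hline
 & Proof in~\cite{CFLLO22} & This paper\\ \hline\hline
Theorem~\ref{th:clique} & Search coordinated by a leader~\cite{LM18}, Lenzen's routing~\cite{Lenzen13}, the listing algorithm of~\cite{DLP12} & A storage rule (Lemma~\ref{lem:memory})\\ \hline
Theorem~\ref{th:congest} & Expander decomposition and routing, search coordinated by a leader, computation units, identifier reassignment~\cite{CPZ19}, diameter reduction~\cite{EFFKO19}, hashing with limited independence, the listing algorithm of~\cite{CCLL21} and its analysis & Expander decomposition and routing, search coordinated by a leader (Lemma~\ref{lem:leader}), the Chernoff bound\\ \hline
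\end{tabular}
\end{table}

For larger cliques, \cite{CFLLO22} sharpens Theorem~\ref{th:clique} by nesting distributed searches. We obtain a smaller exponent for every $p\ge5$ by running one quantum walk per node. To our knowledge this bound is new, as are the cases $p=5,6$ of Theorem~\ref{th:congest}.

\begin{theorem}\label{th:walk}
In the \qclique{} model, $K_p$-detection can be solved w.h.p.\ in $\tO(n^{1-4/(p+2)})$ rounds for every $p\ge3$.
\end{theorem}

The circuit-complexity barrier of~\cite{CFLLO22} is a separate result, and we do not revisit it.

\paragraph{Overview of our technique.}
We keep the algorithmic plan of~\cite{CFLLO22}: collect subgraphs that cover the $(p-1)$-cliques, and search for the last node. What changes is how the edges reach the nodes that need them.

In the \qclique{} we store entry $(u,z)$ of the adjacency matrix at node $(su+z)\bmod n$, for a parameter $s$. Each row then has one entry per node, so storing the matrix takes one round. Each window of $n/s$ consecutive rows and $s$ consecutive columns also has at most one entry per node, so anyone can read it in two rounds, whatever the others are reading. What remains is an ordinary query problem, which each node solves alone.

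In \qcongest{} we decompose the graph into well-connected clusters. Much of the earlier work inside a cluster goes into balancing nodes of different degrees. We instead choose one class of nodes of nearly equal degree, the \emph{workers}, and lose only logarithmic factors. For triangles, we also take the searched node from this class, so that all queries are equally cheap. One delivery lemma and one application of the Chernoff bound then serve all clique sizes.

\paragraph{Review of prior works.}
Assigning a tuple of vertex sets to each node is due to Dolev, Lenzen and Peled~\cite{DLP12}, who list $p$-cliques in $O(n^{1-2/p})$ rounds of the \clique{}. Triangles can be detected there in $O(n^{0.158})$ classical rounds by fast matrix multiplication~\cite{CKKLPS19}. Chang, Pettie and Zhang~\cite{CPZ19} brought listing by tuples to \congest{} using expander decompositions, random partitions and degree classes. The bound $\tO(n^{1-2/p})$ was reached in that model in~\cite{CS19} for $p=3$ and in~\cite{CCLL21} for $p\ge4$. See~\cite{Survey} for a survey.

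Section~\ref{sec:large} borrows the distinction between heavy and light nodes from Eden et al.~\cite{EFFKO19}. From~\cite{CCLL21} it borrows good and bad nodes and the use of two partition sizes. We prove what we need about these from scratch.

\paragraph{Further related works.}
Our storage rule is the \emph{skewed storage} developed for parallel memories by Budnik and Kuck~\cite{BK71}; see also~\cite{VM78}. Answering a quantum query by sending a register back and forth goes back to Buhrman, Cleve and Wigderson~\cite{BCW98}. Le Gall and Magniez~\cite{LM18} introduced distributed Grover search, and Izumi, Le Gall and Magniez~\cite{ILM20} used it to detect triangles in $\tO(n^{1/4})$ rounds. Van Apeldoorn and de Vos~\cite{AV22} let a leader make parallel queries. Izumi and Le Gall~\cite{IL19} run many searches at once by showing that congested queries have negligible amplitude. With skewed storage, congested queries never arise.

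\paragraph{Organization of the paper.}
Section~\ref{sec:search} recalls quantum search. Sections~\ref{sec:clique}, \ref{sec:congest} and~\ref{sec:walk} prove Theorems~\ref{th:clique}, \ref{th:congest} and~\ref{th:walk}, respectively. The first two proofs do not depend on Section~\ref{sec:walk}.

\section{Distributed Quantum Searches}\label{sec:search}

We write $[R]=\{0,\dots,R-1\}$ and $q=p-1$.

\begin{lemma}[Grover search~\cite{Grover96,BBHT98}]\label{lem:grover}
Given $f\colon[R]\to\{0,1\}$, one can decide w.h.p.\ whether $f$ takes the value $1$ with $O(\sqrt R\log n)$ applications of $|x,y\rangle\mapsto|x,y\oplus f(x)\rangle$.
\end{lemma}

The following consequence is needed only in Section~\ref{sec:congest}.

\begin{lemma}[\cite{LM18}]\label{lem:leader}
Let $R\le n$, and let $f\colon[R]\to\{0,1\}$ be determined by classical data held in a subnetwork. Suppose that a leader who is given $x$ can learn $f(x)$ w.h.p.\ by a classical $t$-round procedure. Then the leader can decide w.h.p.\ whether $f$ takes the value $1$ in $\tO(t\sqrt R)$ quantum rounds on the same subnetwork.
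\end{lemma}

\begin{proof}
Toss the coins of the procedure once, in advance. By a union bound, w.h.p.\ it is then correct for all $x$. Run it reversibly, computing every message (possibly blank) into a fresh register and keeping all received registers. The leader adds $f(x)$ to $y$, and the procedure is run backwards. This implements the operation in Lemma~\ref{lem:grover} in $2t$ rounds.
\end{proof}

\section{The Network as a Memory: Clique Detection in the \qclique{} Model}\label{sec:clique}

After one round of exchanging identifiers, we may take the node set to be $[n]$. Let $A$ be the adjacency matrix of $G$, and fix an integer $1\le s\le n$. The \emph{home} of a position $(u,z)$ of $A$ is the node
\[
(su+z)\bmod n .
\]
A set $P$ of positions is \emph{spread} if their homes are distinct. In that case, let $A[P]\in\{0,1\}^n$ list the entries in $P$ by home, with zeros elsewhere. To \emph{read} is to apply $|P,y\rangle\mapsto|P,y\oplus A[P]\rangle$ to a superposition of spread sets.

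\begin{lemma}\label{lem:memory}
After one round of preparation, all nodes can read simultaneously in two rounds, as often as they wish. Moreover, $I\times J$ is spread whenever $I$ and $J$ are intervals with $|I|\le n/s$ and $|J|\le s$.
\end{lemma}

\begin{proof}
The entries of row $u$ have distinct homes, so node $u$ sends them home in one round. To read, a node computes for each $v$ the position in $P$ with home $v$, or a blank if there is none. It sends this register to $v$ together with the qubit $y_v$. Node $v$ adds the requested entry to $y_v$ and returns both, and the reader uncomputes the positions. Each link carries one request and one reply in each direction, and the homes retain nothing.

For the second claim, let $u_0=\min I$ and $z_0=\min J$. The numbers $s(u-u_0)+(z-z_0)$ for $(u,z)\in I\times J$ are distinct elements of $[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clique}]
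Suppose that $s^q\le n$. Cut $[n]$ into $O(s)$ \emph{long} intervals of length at most $n/s$. Cut it also into $O(n/s)$ \emph{short} intervals of length at most $s$, and arrange these in $O(n/s^q)$ groups of at most $s^{q-1}$ intervals. A \emph{task} consists of $q$ long intervals and one group. There are $O(n)$ tasks, and each node takes $O(1)$ of them.

Consider a task, and let $U$ be the union of its long intervals. For any short interval $J$, the entries in $U\times J$ cost $q$ reads. The node first learns $G[U]$, which takes $O(n/s^2)$ reads because $U$ meets $O(n/s^2)$ short intervals. It then runs Grover's algorithm over the intervals $J$ of its group, looking for one in which some node is adjacent to all nodes of a $q$-clique of $G[U]$. To test $J$, it reads $U\times J$, evaluates the condition, and reads again to erase the entries.

Any $p$-clique has $q$ nodes in the long intervals of some task and its last node in the group of that task. So a clique is reported w.h.p.\ if and only if one exists. The number of rounds is
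\[
\tO\bigl(n/s^2+s^{(q-1)/2}\bigr).
\]
For $q=2$, the choice $s=\lfloor n^{2/5}\rfloor$ gives $\tO(n^{1/5})$. For $q\ge3$, the choice $s=\lfloor n^{1/q}\rfloor$ gives $\tO(n^{1-2/q})$, since $(q-1)/2\le q-2$.
\end{proof}

\section{Clique Detection in the \qcongest{} Model}\label{sec:congest}

We now prove Theorem~\ref{th:congest}. Let $\lambda=\lceil\log_2n\rceil$ and $b=\lceil n^{1/q}\rceil$. Define a degree threshold $\delta$ and the target complexity $T$ by
\[
\delta=n^{2/5},\ \ T=n^{1/5}\quad\text{if }p=3,\qquad\qquad
\delta=T=b^{q-2}=\Theta(n^{1-2/q})\quad\text{if }p\ge5 .
\]

\paragraph{Preliminaries.}
For a node set $S$, let $\vol(S)$ be the sum of its degrees, $e(S)$ the number of edges inside it, and $\partial(S)$ the number of edges leaving it. Let $\deg_S(v)$ be the number of neighbors of $v$ in $S$. We use two general-purpose classical results.

\begin{theorem}[{Expander decomposition~\cite[Theorem~1]{CS19}}]\label{th:decomp}
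There is $\phi=1/\polylog n$ for which the following can be done w.h.p.\ in $O(n^{0.001})$ rounds of \congest{}. The nodes are partitioned into \emph{clusters} so that at most a $1/24$ fraction of the edges join different clusters, and every subset $S$ of a cluster $C$ has at least $\phi\min\{\vol(S),\vol(C\setminus S)\}$ edges to $C\setminus S$.
\end{theorem}

In particular, each $G[C]$ has conductance at least $\phi$, so its mixing time and diameter are $\tO(1)$~\cite{JS89}.

\begin{theorem}[Expander routing~\cite{GKS17,CS19}]\label{th:routing}
An $N$-node network with mixing time $\polylog N$ can be preprocessed in $O(N^{0.001})$ rounds of \congest{} so that the following holds for every $L\ge1$. Any collection of $O(\log N)$-bit messages, of which each node $v$ sends and receives at most $L\deg(v)$, is delivered w.h.p.\ in $L\polylog N$ rounds.
\end{theorem}

We route only in clusters with $N=n^{\Omega(1)}$ nodes. The proof relies on polynomially many events that hold w.h.p., and we assume that all of them occur.

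\subsection{Reducing to Dense Clusters}

The algorithm deletes nodes and edges in phases. Below, $G$ and all degrees refer to the current graph, while $n$ stays fixed. All nodes know an upper bound $m$ on the number of edges, initially $n^2$. Put $D=\max\{m/n,\delta/2\}$. A phase begins with two steps.

\begin{enumerate}
\item Each node $v$ of degree at most $\delta$ tests whether it lies in a $p$-clique, and is then deleted. If $p\ge5$, it sends its neighbor list to its neighbors, and each replies with the listed nodes adjacent to it. If $p=3$, it applies Lemma~\ref{lem:leader} on each incident edge $uv$ in parallel, searching its list for a neighbor of $u$. Either test takes $\tO(T)$ rounds. At most $\min\{n,2m/\delta\}=m/D$ nodes survive.

\item Apply Theorem~\ref{th:decomp} to the surviving graph. Call a cluster \emph{dense} if
\[
e(C)\ge\partial(C)+D|C|/8 .
\]
There are at most $m/24$ edges between clusters, and at most $2m/24+m/8$ inside clusters that are not dense. So all but $m/4$ edges lie inside dense clusters.
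\end{enumerate}

\begin{proposition}\label{prop:phase}
In $\tO(T)$ rounds, the dense clusters can select a set $E^*$ of edges and run a test that reports a $p$-clique if some edge of $E^*$ lies in one, and reports nothing if $G$ has none. If the dense clusters contain at least $m/4$ edges, then $|E^*|\ge m/(8\lambda)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:congest}, given Proposition~\ref{prop:phase}]
End the phase by running this test and deleting $E^*$. Either $|E^*|\ge m/(8\lambda)$ or fewer than $m/2$ edges remain, so we may replace $m$ by $(1-1/(8\lambda))m$. No edges are left after $O(\log^2n)$ phases. If $G$ has a $p$-clique, then the test just before the first deletion that affects it reports a clique.
\end{proof}

In the proof of Proposition~\ref{prop:phase}, a cluster communicates only over edges incident to it. Each edge therefore serves at most two clusters, and all clusters can work in parallel.

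\subsection{Workers and Labels}

Fix a dense cluster $C$. It has $|C|\ge D/4$, since $e(C)\le|C|^2/2$. For $v\in C$ we have $\vol(C\setminus\{v\})\ge e(C)\ge\deg(v)/2$. Taking $S=\{v\}$ in Theorem~\ref{th:decomp} therefore gives
\begin{equation}\label{eq:deg}
\deg(v)=\tO(\deg_C(v))\qquad(v\in C).
\end{equation}

\paragraph{Workers.}
For a power of two $d$, let $k$ be the number of nodes $v\in C$ with $d\le\deg_C(v)<2d$. Choose $d$ to maximize $kd$, and call these $k$ nodes the \emph{workers}. There are at most $\lambda$ choices of $d$, and $k,d\le|C|$, so
\begin{equation}\label{eq:kd}
kd\ge\frac{e(C)}{\lambda}\ge\frac{D|C|}{8\lambda},\qquad\text{and hence}\qquad k,d\ge\frac{D}{8\lambda}.
\end{equation}
In $\tO(1)$ rounds, the cluster elects a leader, builds a breadth-first tree, computes these quantities and numbers its workers. It then runs the preprocessing of Theorem~\ref{th:routing} on $G[C]$, using the numbers as the workers' addresses.

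A \emph{block} is a list of edges, each stored at some node of $C$, together with a list of \emph{subscribing} workers that is known throughout $C$. A family of blocks has \emph{load} $L\ge1$ if every block has $\tO(Ld)$ entries, every $v\in C$ stores $\tO(L\deg(v))$ entries in total, and every worker subscribes to $\tO(1)$ blocks.

\begin{lemma}\label{lem:deliver}
\textup{(a)} A family of load $L$ can be delivered to its subscribers in $\tO(L)$ rounds.

\textup{(b)} Let $R\le n$. Suppose that, on hearing any $x\in[R]$, the cluster can prepare a family of load $L$ in $\tO(1)$ deterministic rounds. Then in $\tO(L\sqrt R)$ rounds it can decide whether, for some $x$, some worker would see a $p$-clique among the edges of its blocks and the edges it already knows.
\end{lemma}

\begin{proof}
Route each block to its first subscriber. Then double the number of subscribers holding it until all do, with each holder serving at most one new subscriber per step. By~\eqref{eq:deg} and Theorem~\ref{th:routing}, each of these $O(\log n)$ steps takes $\tO(L)$ rounds. For (b), apply Lemma~\ref{lem:leader}: the leader broadcasts $x$, the family is prepared and delivered, and the answers are combined along the tree.
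\end{proof}

\paragraph{Labels.}
Every node draws an independent uniform \emph{label} in $[n]$. It appends its label and the name of its cluster to its identifier, and informs its neighbors. For $1\le s\le n$, the residues of the labels modulo $s$ split the nodes into \emph{$s$-classes}. A node falls into a given $s$-class with probability at most $2/s$, so the Chernoff bound gives the following.
\begin{quote}
$(*)$ If fixed nonnegative numbers attached to the nodes have sum $\tO(B)$ and maximum $\tO(B/s)$, then w.h.p.\ their sum over each $s$-class is $\tO(B/s)$.
\end{quote}
Give node $v$ the \emph{weight} $\omega(v)=\deg(v)+D$, and write $\omega(S)$ for the total weight of a set $S$.

\begin{lemma}\label{lem:balance}
W.h.p., for every $s\le\delta$, every $s$-class $X$ and every node $v$,
\[
\deg_X(v)=\tO(\omega(v)/s),\qquad \omega(X)=\tO(nD/s),\qquad \omega(X\cap C)=\tO(kd/s).
\]
\end{lemma}

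\begin{proof}
Apply $(*)$ three times, noting that $s\le2D$. The indicators of the neighbors of $v$ have sum at most $\omega(v)$ and maximum at most $1\le\omega(v)/D$. The weights of all nodes have sum at most $3nD$ and maximum $O(n)$. The weights in $C$ have sum $2e(C)+\partial(C)+D|C|\le10e(C)=\tO(kd)$. Their maximum is $\tO(|C|)=\tO(kd/D)$, by~\eqref{eq:deg}, \eqref{eq:kd} and $D\le4|C|$.
\end{proof}

\subsection{Detecting Triangles in $\tO(n^{1/5})$ Rounds}

\begin{proof}[Proof of Proposition~\ref{prop:phase} for $p=3$]
Let $E^*$ consist of the edges inside dense clusters that touch a worker. Cluster $C$ contributes at least $kd/2\ge e(C)/(2\lambda)$ of them, which gives the required bound on $|E^*|$.

Put $r=\lfloor k^{1/5}\rfloor$ and $s=r^2\le\delta$, and let $X_0,\dots,X_{s-1}$ be the $s$-classes. Split the $k=O(r^5)$ workers into batches $Z_{\ell,x}$ of size $O(s)$, indexed by $\ell\in[r]$ and $x\in[s]$. Assign the $r^5$ tasks $(i,j,\ell)\in[s]\times[s]\times[r]$ to distinct workers.

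The worker with task $(i,j,\ell)$ first obtains the block of edges from $X_i\cap C$ to $X_j$, which are stored at their endpoints in $X_i\cap C$. By Lemma~\ref{lem:balance}, this block has size
\[
\tO\bigl(\omega(X_i\cap C)/s\bigr)=\tO(kd/s^2)=\tO(rd).
\]
So the load is $r$, and delivery takes $\tO(r)$ rounds.

We then search over $x\in[s]$. The same worker subscribes to the block of edges from $Z_{\ell,x}$ to $X_i$ and to the block of edges from $Z_{\ell,x}$ to $X_j$, both stored in $Z_{\ell,x}$. Workers have weight $\tO(d)$ by~\eqref{eq:deg} and~\eqref{eq:kd}, so each block has size $O(s)\cdot\tO(d/s)=\tO(d)$. The load is $1$, and Lemma~\ref{lem:deliver}(b) takes $\tO(\sqrt s)=\tO(r)=\tO(n^{1/5})$ rounds.

A triangle containing an edge of $E^*$ inside $C$ consists of nodes $z\in Z_{\ell,x}$, $u\in X_i\cap C$ and $y\in X_j$, for some $i,j,\ell,x$. On input $x$, the worker with task $(i,j,\ell)$ sees all three of its edges.
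\end{proof}

\subsection{Detecting Larger Cliques}\label{sec:large}

A larger clique may have edges with both endpoints outside $C$. We first bring these into the cluster.

\begin{lemma}\label{lem:import}
In $O(\sqrt n)$ rounds, every dense cluster $C$ can mark each of its nodes \emph{good} or \emph{bad}, and store all edges of all cliques that contain one of its good nodes. Each $v\in C$ stores $O(\sqrt n\deg(v))$ edges, and no edge is stored more than twice in $C$. In total, at most $m/9$ edges join two bad nodes of the same cluster.
\end{lemma}

\begin{proof}
Let $\tau=\lceil3\sqrt n\rceil$. A node $y\notin C$ is \emph{light} for $C$ if $\deg(y)>\tau\deg_C(y)$, and \emph{heavy} otherwise. It announces its status to its neighbors in $C$. A node of $C$ is good if it has at most $\tau$ light neighbors, and in that case it sends the list of these neighbors to each of them.

Nodes of $C$ store their own edges. A heavy node divides all its edges evenly among its neighbors in $C$. A light node $y$ sends each edge $yz$, with $z$ on a list received from $C$, to one sender of such a list. At most $\tau$ edges enter $C$ over any link, and an edge is stored at most once on behalf of each endpoint. In a clique containing a good node $v$, every edge has an endpoint in $C$, or a heavy endpoint, or both endpoints on the list of $v$. In each case it is stored.

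At most $\sum_y\deg(y)/\tau\le2m/\tau$ edges join $C$ to its light nodes, so $C$ has at most $2m/\tau^2$ bad nodes. Thus every bad node has at most $2m/\tau^2$ bad neighbors in its own cluster. Summing over all nodes gives at most $nm/\tau^2\le m/9$ such edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase} for $p\ge5$]
Apply Lemma~\ref{lem:import}, noting that $\sqrt n\le\delta=T$. Let $E^*$ consist of the edges inside dense clusters that touch a good node. If these clusters contain at least $m/4$ edges, then $|E^*|\ge m/4-m/9\ge m/8$.

Put $a=\lceil\sqrt{k/\delta}\rceil$. Since $k\le n\le b^2\delta$, we have $a\le b\le\delta$. An \emph{inner part} is the intersection of $C$ with an $a$-class, and an \emph{outer part} is a $b$-class. We call $a$ and $b$ their respective \emph{moduli}. We have $kd/a\le a\delta d$ and $nD/b\le b\delta D=\tO(b\delta d)$. So by Lemma~\ref{lem:balance}, a part $X$ of modulus $s$ satisfies
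\begin{equation}\label{eq:part}
\omega(X)=\tO(s\delta d)\qquad\text{and}\qquad |X|\le\omega(X)/D=\tO(sd).
\end{equation}
A task is a sequence of two inner parts and $q-2$ outer parts, with repetitions allowed. There are $a^2\delta=O(k+\delta)=\tO(k)$ tasks, so each worker takes $\tO(1)$ of them.

For every pair of parts $X,Y$ in one of its tasks, a worker first obtains the block of stored edges between $X$ and $Y$. If the moduli are $s\le t$, respectively, this block has size $\tO(\omega(X)/t)=\tO(\delta d)$. Each stored edge lies in $O(1)$ blocks. So the load is $\delta$, and delivery takes $\tO(T)$ rounds.

We then search over $x\in[n]$. Let $Z_x$ be the set of nodes with label $x$, which has size $\tO(1)$ by $(*)$. The nodes of $C$ pass $x$ to their neighbors. Each node $y$ that has a neighbor in $C$ hands its edges into $Z_x$ to one such neighbor. The block of a part $X$ consists of the edges handed over by nodes $y\in X$, and workers subscribe to the blocks of their parts. Each $v\in C$ stores $\tO(\deg(v))$ entries, and each block has size $\tO(|X|)=\tO(bd)$. So the load is $b$, and the search takes $\tO(b\sqrt n)$ rounds. For $p\ge7$ this is $\tO(T)$, because $b\sqrt n\le b^{1+q/2}\le b^{q-2}$.

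Consider a clique $\{v_1,\dots,v_q,z\}$ in which $v_1v_2$ is an edge of $E^*$ inside $C$. Some task has $v_i$ in its $i$-th part for all $i$. By Lemma~\ref{lem:import}, its worker has obtained all edges $v_iv_j$. When $z\in Z_x$, that worker also receives all edges $v_iz$. This completes the proof for $p\ge7$.

\smallskip
\emph{The cases $p=5,6$.} Only the search needs to be faster, and as in~\cite{CFLLO22} we group the searched nodes by degree. For $\Delta=D,2D,4D,\dots$ up to $n+D$, search separately among the nodes with weight in $[\Delta,2\Delta)$. With $R=\lceil nD/\Delta\rceil$, there are at most $3R$ of them. For $x\in[R]$, let $Z_x$ consist of those in the $x$-th $R$-class, so that again $|Z_x|=\tO(1)$. A node recognizes its neighbors in $Z_x$ from their labels and degrees. By Lemma~\ref{lem:balance} and~\eqref{eq:part}, a node of $Z_x$ has
\[
\tO(\min\{\Delta/s,\,sd\})=\tO\bigl(\sqrt{\Delta d}\bigr)=\tO\bigl(d\sqrt{\Delta/D}\bigr)
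\]
neighbors in a part of modulus $s$. So the load is $\sqrt{\Delta/D}$, and each of the $O(\log n)$ searches takes $\tO(\sqrt{R\Delta/D})=\tO(\sqrt n)=\tO(T)$ rounds.
\end{proof}

\section{Faster Detection in the \qclique{} Model}\label{sec:walk}

Lemma~\ref{lem:memory} lets a node run any quantum query algorithm. We now use a walk over induced subgraphs, in the manner of~\cite{Ambainis07,MSS07} and of the parallel-query walks of~\cite{JMW17}.

\begin{theorem}[{\cite[Theorem~3]{MNRS11}}]\label{th:mnrs}
Consider a reversible ergodic Markov chain with eigenvalue gap $\gamma$, whose states carry data. Suppose that the marked states, if there are any, have stationary probability at least $\varepsilon$. Let $\mathsf S$, $\mathsf U$ and $\mathsf C$ be the costs of coherently preparing the stationary distribution with its data, performing or undoing a step with its data, and checking for a mark. Then the existence of a marked state can be decided with bounded error at cost $O(\mathsf S+\varepsilon^{-1/2}(\gamma^{-1/2}\mathsf U+\mathsf C))$.
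\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:walk}]
By letting each node simulate $O(1)$ extra isolated nodes, we may assume that $n$ is a power of $2^{p(p+2)}$. Then $s=n^{2/(p+2)}$, $r=n/s^2=n^{1-4/(p+2)}$ and $\rho=r^{1/p}$ are integers, and $s=\rho n^{1/p}$.

Cut $[n]$ into the intervals $J_{\alpha,t}=(\alpha r+t)s+[s]$, for $\alpha\in[s]$ and $t\in[r]$. A \emph{transversal} is a union of $r$ of these intervals, one for each $t$. It contains each residue modulo $n/s=rs$ once. The home of $(u,z)$ depends on $u$ only through this residue. So by Lemma~\ref{lem:memory}, the product of a transversal with any interval $J_{\alpha,t}$ is spread.

Split $[s]$ into $n^{1/p}$ groups of size $\rho$, and give each node its own $p$-tuple of groups $(\Gamma_1,\dots,\Gamma_p)$. A state of the node's chain chooses $\alpha_{i,t}\in\Gamma_i$ for every $1\le i\le p$ and $t\in[r]$. Its data is $G[U]$, where $U=\bigcup_{i,t}J_{\alpha_{i,t},t}$, and it is marked if $G[U]$ contains a $p$-clique. Every $p$-clique of $G$ yields a marked state at some node.

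A step resamples one of the $pr$ coordinates, chosen uniformly. This chain is symmetric, with eigenvalues $1-j/(pr)$ for $0\le j\le pr$, so $\gamma=1/(pr)$. A mark is witnessed by at most $p$ coordinates, so we may take $\varepsilon=\rho^{-p}=1/r$. Since $U$ is a union of $p$ transversals, the edges between $U$ and one interval cost $p$ reads. Hence $\mathsf S=O(r)$, $\mathsf U=O(1)$ and $\mathsf C=0$, measured in rounds. Theorem~\ref{th:mnrs} gives $O(r)$ rounds, and $O(\log n)$ repetitions make all nodes correct w.h.p.
\end{proof}

\paragraph{A note on nested searches.}
For $p=j+t$ with $1\le t\le1+\log_2(j-1)$, the exponent in~\cite[Section~5]{CFLLO22} is $\max\{(1-1/j)(1-2^{-t}),\,1-2/j\}$. If $j>t+2$, the second term exceeds $1-4/(p+2)$. The other choices with $p\ge5$ are $(j,t)=(3,2),(4,2),(5,3)$. There the first term is $1/2$, $9/16$ and $7/10$, while Theorem~\ref{th:walk} gives $3/7$, $1/2$ and $3/5$.

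\end{document}
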